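# A short proof of the Fredholm theorem for homogeneous elliptic equations in Hörmander spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mikhailets and Murach proved that a regular elliptic boundary-value problem for a homogeneous equation is Fredholm in Hörmander spaces of every positive or negative order. We derive this theorem directly from the classical solvability theorem for smooth data. The proof replaces the boundary operator by one that agrees with it on solutions and is bounded on whole Sobolev spaces of both positive and negative order.

## Introduction

An element of a Sobolev space of low order has in general no boundary values, but a solution of an elliptic equation $Lu=0$ does. A boundary-value problem for this equation can therefore be posed with arbitrarily rough data. The monograph of V. A. Mikhailets and A. A. Murach [1] describes its solvability in Hörmander spaces of every real order. This is Theorem 3.11, which is stated and proved there under the heading "main result".

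The proof in [1] rests on:

- the Lions–Magenes theory in negative orders, with its weighted spaces and its density and trace theorems;
- interpolation of graph spaces;
- an auxiliary Dirichlet problem for $L^rL^{r+}+1$;
- interpolation of Fredholm operators;
- interpolation with a function parameter, based on Peetre's theorem.

Graph spaces enter because the boundary operator $B$ is not defined on a whole space of low order.

We use none of these results. Instead we write down an operator $T$ that equals $B$ on smooth solutions and is bounded on all of $H^k(\Omega)$ and all of $H^{-k}(\Omega)$. The Poisson operator $P$ is also bounded at these two orders. Young's inequality for sequences carries both bounds over to Hörmander spaces, and Green's formula shows that $T$ and $P$ are mutually inverse up to finite-dimensional spaces. The density of smooth solutions follows at the end.

The only result on elliptic problems that we assume is the classical one for smooth data and integer orders $\ge\operatorname{ord}L$. It is assumed in [1] as well.

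The theorem is stated in Section 1 and proved in Sections 2 and 3. Section 4 is a supplement on the nonhomogeneous problem. Earlier work is discussed in Section 5.

## 1. The boundary-value problem in Hörmander spaces

This section fixes the notation, states the theorem and lists the classical facts that we use.

### 1.1. Statement of the problem

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded domain with $C^\infty$ boundary $\Gamma$. Let $L$ be a differential operator of order $2q$ on $\overline\Omega$, and let $B=(B_1,\dots,B_q)$ be boundary differential operators of orders $m_j\le 2q-1$. All coefficients are smooth and complex-valued. The problem $(L,B)$ is assumed to be *regular elliptic*: $L$ is properly elliptic, and $B$ is normal and satisfies the complementing condition.

Near $\Gamma$ we use the coordinates $x=y+t\nu(y)$, where $y\in\Gamma$, $0\le t\le\delta$, and $\nu$ is the inner unit normal. Put $\gamma_ju:=\partial_t^ju|_{t=0}$.

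Boundary operators $D_0,\dots,D_{r-1}$ form a *Dirichlet system of order $r$* if $D_j=\sum_{i\le j}D_{ji}\gamma_i$, where $D_{ji}$ is a differential operator on $\Gamma$ of order $\le j-i$ and the function $D_{jj}$ has no zeros. Successive substitution inverts the triangular matrix $(D_{ji})$ and gives

$$\gamma_j=\sum_{i\le j}D'_{ji}D_i,\qquad \operatorname{ord}D'_{ji}\le j-i. \tag{1}$$

Let $L^+$ be the formal adjoint of $L$. Green's formula [2, Ch. 2, Theorem 2.1] reads

$$(Lu,v)_\Omega+(Bu,C^+v)_\Gamma=(u,L^+v)_\Omega+(Cu,B^+v)_\Gamma,\qquad u,v\in C^\infty(\overline\Omega). \tag{2}$$

Here $\{B_j,C_j\}_{j=1}^q$ and $\{B_j^+,C_j^+\}_{j=1}^q$ are, after reordering, Dirichlet systems of order $2q$, and

$$m_j+\operatorname{ord}C_j^+=\operatorname{ord}C_j+\operatorname{ord}B_j^+=2q-1.$$

The brackets denote the $L_2$ inner products of scalar or vector functions, and their extensions by continuity. Put

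$$N:=\{u\in C^\infty(\overline\Omega):Lu=0,\ Bu=0\},\qquad N^+:=\{v\in C^\infty(\overline\Omega):L^+v=0,\ B^+v=0\},$$

and $G:=C^+(N^+)\subset C^\infty(\Gamma)^q$.

### 1.2. Function spaces

The class RO consists of the Borel functions $\alpha:[1,\infty)\to(0,\infty)$ such that

$$c^{-1}\lambda^{r_0}\le\frac{\alpha(\lambda\tau)}{\alpha(\tau)}\le c\,\lambda^{r_1}\qquad(\lambda,\tau\ge1) \tag{3}$$

for some $c\ge1$ and $r_0\le r_1$. We write $s_0\prec\alpha\prec s_1$ if (3) holds with $s_0<r_0$ and $r_1<s_1$. Put $\varrho(\tau):=\tau$.

The Hörmander space $H^\alpha(\mathbb R^n)$ has the norm $\|\alpha(\langle\xi\rangle)\widehat w(\xi)\|_{L_2}$, where $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. The space $H^\alpha(\Omega)$ consists of the restrictions of its elements and has the quotient norm. The space $H^\alpha(\Gamma)$ is defined from $H^\alpha(\mathbb R^{n-1})$ by a finite atlas and a partition of unity. For $\alpha=\varrho^s$ these are the Sobolev spaces $H^s$, whose norms we denote by $\|\cdot\|_s$. If $s_0\prec\alpha\prec s_1$, then $H^{s_1}\hookrightarrow H^\alpha\hookrightarrow H^{s_0}$.

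The *refined scale* of [1] is $H^{s,\varphi}:=H^{\varrho^s\varphi}$, with $s\in\mathbb R$ and $\varphi\in\mathcal M$. The class $\mathcal M$ consists of the positive Borel functions on $[1,\infty)$ that are locally bounded together with their reciprocals and are comparable at infinity to a slowly varying function. Potter's bounds [3, Theorem 1.5.6] give $s-\varepsilon\prec\varrho^s\varphi\prec s+\varepsilon$ for every $\varepsilon>0$.

The spaces of solutions and of boundary data are

$$K_L^\alpha:=\{u\in H^\alpha(\Omega):Lu=0\},\qquad K_L^\infty:=\{u\in C^\infty(\overline\Omega):Lu=0\},$$

$$\mathcal H_\alpha:=\bigoplus_{j=1}^qH^{\alpha\varrho^{-m_j-1/2}}(\Gamma).$$

For $\alpha=\varrho^s$ we write $K_L^s$ and $\mathcal H_s$. The dual of $\mathcal H_s$ is $\mathcal H_s':=\bigoplus_jH^{-s+m_j+1/2}(\Gamma)$.

### 1.3. Main result

**Theorem 1.** *Let $\alpha\in\mathrm{RO}$. Then $K_L^\infty$ is dense in $K_L^\alpha$, and $B|_{K_L^\infty}$ extends by continuity to a bounded operator $B:K_L^\alpha\to\mathcal H_\alpha$. This operator is Fredholm, with kernel $N$ and range*

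$$\{g\in\mathcal H_\alpha:(g,C^+v)_\Gamma=0\ \text{ for all }v\in N^+\}. \tag{4}$$

*Its index is $\dim N-\dim G$ for every $\alpha$.*

The case $\alpha=\varrho^s\varphi$ is [1, Theorem 3.11], for all $s\in\mathbb R$ (negative half-integers included) and all $\varphi\in\mathcal M$.

### 1.4. Classical results

The sign $\lesssim$ denotes an inequality with a constant independent of the functions being estimated.

**Proposition 1** [2, Ch. 2, §5]. *The spaces $N$ and $N^+$ are finite-dimensional. Suppose that $f\in C^\infty(\overline\Omega)$ and $g\in C^\infty(\Gamma)^q$ satisfy*

$$(f,v)_\Omega+(g,C^+v)_\Gamma=0\quad\text{for all }v\in N^+. \tag{5}$$

*Then the problem $Lu=f$, $Bu=g$ has exactly one solution $u\in C^\infty(\overline\Omega)$ orthogonal to $N$ in $L_2(\Omega)$. For each integer $l\ge2q$,*

$$\|u\|_l\lesssim\|f\|_{l-2q}+\|g\|_{\mathcal H_l}.$$

*The same holds for the adjoint problem, with $L,B,C^+,N,N^+,m_j$ replaced by $L^+,B^+,C,N^+,N,\operatorname{ord}B_j^+$.*

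We also use the following standard properties of Sobolev spaces; see [2, Ch. 1] and [4, Ch. 4].

**(a)** Let $\Lambda:=(1-\Delta_\Gamma)^{1/2}\ge1$. Then $\|z\|_s\asymp\|\Lambda^sz\|_0$ on $\Gamma$. A differential operator of order $m$ on $\Gamma$ is bounded from $H^s$ to $H^{s-m}$. For an integer $l\ge0$, the squared $H^l$ norm on the collar $0<t<\delta$ is equivalent to $\sum_{i=0}^l\int_0^\delta\|\Lambda^{l-i}\partial_t^iv\|_0^2\,dt$.

**(b)** The trace $\gamma_j:H^s(\Omega)\to H^{s-j-1/2}(\Gamma)$ is bounded for $s>j+1/2$. For an integer $l\ge1$, the closure $H_0^l(\Omega)$ of $C_0^\infty(\Omega)$ in $H^l(\Omega)$ is the common kernel of $\gamma_0,\dots,\gamma_{l-1}$. Its dual is $H^{-l}(\Omega)$.

**(c)** For every bounded interval of orders $s$ there is one extension operator that is bounded from $H^s(\Omega)$ to $H^s(\mathbb R^n)$ for all these $s$ [4, Theorem 4.2.2].

## 2. Auxiliary results

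We prove three lemmas. The third is the main step.

### 2.1. An interpolation lemma

For a self-adjoint operator $A\ge1$ in a Hilbert space, let $H^\alpha(A)$ be the completion of $\bigcap_m\operatorname{Dom}A^m$ in the norm $\|\alpha(A)x\|$. The choice $A=(1-\Delta)^{1/2}$ gives the spaces $H^\alpha(\mathbb R^d)$ of scalar or vector functions.

**Lemma 1.** *Let each of $X,Y$ be $\Omega$, $\Gamma$, or such an operator. Let $s_0\prec\alpha\prec s_1$ and $a,b\in\mathbb R$. If a linear map $S$ is bounded from $H^{s+a}(X)$ to $H^{s+b}(Y)$ for $s=s_0$ and $s=s_1$, then it is bounded from $H^{\alpha\varrho^a}(X)$ to $H^{\alpha\varrho^b}(Y)$.*

**Proof.** First let $X$ and $Y$ be operators. Denote by $\pi_j$ their spectral projections for $[2^j,2^{j+1})$, $j\ge0$. Take $x$ with only finitely many nonzero $\pi_jx$; such vectors are dense. Put

$$\xi_j:=\alpha(2^j)2^{aj}\|\pi_jx\|,\qquad \eta_i:=\alpha(2^i)2^{bi}\|\pi_iSx\|.$$

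By (3), the norms of $x$ and $Sx$ in question are equivalent to $\|\xi\|_{\ell_2}$ and $\|\eta\|_{\ell_2}$. The hypothesis gives

$$\alpha(2^i)2^{bi}\|\pi_iS\pi_jx\|\lesssim\frac{\alpha(2^i)}{\alpha(2^j)}\,2^{s(j-i)}\xi_j,\qquad s=s_0,s_1,$$

uniformly in $i,j$. Take $s=s_1$ if $i\ge j$ and $s=s_0$ if $i<j$. Then (3) yields

$$\eta_i\lesssim\sum_j2^{-\varepsilon|i-j|}\xi_j,\qquad \varepsilon:=\min\{s_1-r_1,\ r_0-s_0\}>0.$$

Young's inequality gives $\|\eta\|_{\ell_2}\lesssim\|\xi\|_{\ell_2}$, as required.

The other cases reduce to this one through maps $J,\Pi$ with $\Pi J=I$. For $\Omega$, let $J$ be the extension operator from (c) and $\Pi$ the restriction. For $\Gamma$, let $J$ send a distribution to its localized pieces in the charts, and let $\Pi$ cut the pieces off, return them to $\Gamma$ and add them.

Both maps are bounded in the Sobolev norms. By the first case, $J\Pi$ is bounded on the Euclidean space $H^\beta$, where $\beta=\alpha\varrho^a$ or $\alpha\varrho^b$. It follows that $J$ and $\Pi$ are bounded in the $H^\beta$ norms:

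- On $\Gamma$, the map $J$ is an isometry by definition, and $\|\Pi w\|=\|J\Pi w\|\lesssim\|w\|$.
- On $\Omega$, the map $\Pi$ is the quotient map, and $\|Ju\|=\|J\Pi w\|\lesssim\|w\|$ for every extension $w$ of $u$.

Now write $S=\Pi_Y(J_YS\Pi_X)J_X$ and apply the first case to the middle factor. This proves Lemma 1.

The lemma applies entry by entry to maps between finite direct sums. Also, $\Pi$ is onto and takes Schwartz functions to smooth functions. Hence $C^\infty(\overline\Omega)$ is dense in $H^\alpha(\Omega)$, and $C^\infty(\Gamma)^q$ is dense in $\mathcal H_\alpha$.

### 2.2. The Poisson operator

Fix an integer $k\ge2q$. We shall test solutions against the set

$$V:=\{v\in C^\infty(\overline\Omega):B^+v=0,\ L^+v\in C_0^\infty(\Omega)\},$$

which contains $N^+$.

Let $(e_i)$ be an $L_2$-orthonormal basis of $G$, and put $Qg:=g-\sum_i(g,e_i)_\Gamma\, e_i$. In each $\mathcal H_\alpha$ this is a bounded projection with kernel $G$ and range (4). For smooth $g$, Proposition 1 defines a smooth function $Pg$ by

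$$LPg=0,\qquad BPg=Qg,\qquad Pg\perp N.$$

**Lemma 2.** *The map $P$ extends to bounded operators $\mathcal H_s\to K_L^s$ for $s=\pm k$. Moreover,*

$$(Pg,L^+v)_\Omega=(Qg,C^+v)_\Gamma\qquad(g\in\mathcal H_{-k},\ v\in V). \tag{6}$$

**Proof.** The bound for $s=k$ is part of Proposition 1.

Let $g$ be smooth, let $w\in C_0^\infty(\Omega)$, and let $w_0$ be the $L_2$-projection of $w$ onto $N$. Proposition 1 gives a smooth $v$ with

$$L^+v=w-w_0,\qquad B^+v=0,\qquad \|v\|_{2q+k}\lesssim\|w\|_k.$$

By (2) and the trace theorem,

$$|(Pg,w)_\Omega|=|(Pg,L^+v)_\Omega|=|(Qg,C^+v)_\Gamma|\lesssim\|g\|_{\mathcal H_{-k}}\|w\|_k.$$

In view of (b), this is the bound for $s=-k$. The equation $LPg=0$ holds for smooth $g$, and so does (6), by (2). Both extend by continuity. This proves Lemma 2.

### 2.3. A boundary operator on the two-sided scale

**Lemma 3.** *There is a linear map $T$, bounded from $H^s(\Omega)$ to $\mathcal H_s$ for $s=\pm k$, such that $Tu=Bu$ for $u\in K_L^\infty$ and*

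$$(u,L^+v)_\Omega=(Tu,C^+v)_\Gamma\qquad(u\in K_L^{-k},\ v\in V). \tag{7}$$

**Proof.** *Step 1: a lifting of boundary data.* Since $L^+$ is elliptic, its coefficient at $\partial_t^{2q}$ has no zeros. Hence the operators

$$B_1^+,\dots,B_q^+,\quad C_1^+,\dots,C_q^+,\quad \gamma_0L^+,\dots,\gamma_{k-1}L^+,$$

arranged by order, form a Dirichlet system $D_0,\dots,D_{2q+k-1}$.

Let $h\in C^\infty(\Gamma)^q$. Put $d_i:=h_p$ if $D_i=C_p^+$, and $d_i:=0$ otherwise. Following (1), put $z_j:=\sum_{i\le j}D'_{ji}d_i$. Since $\operatorname{ord}C_p^+=2q-1-m_p$, we have for every real $s$

$$\|z_j\|_{2q-s-j-1/2}\lesssim\sum_i\|d_i\|_{2q-s-i-1/2}\lesssim\|h\|_{\mathcal H_s'}. \tag{8}$$

Choose $\theta\in C_0^\infty(-\delta,\delta)$ equal to $1$ near $0$, and let $\theta_j(t):=t^j\theta(t)/j!$. In the collar, define

$$(Eh)(\cdot,t):=\sum_{j=0}^{2q+k-1}\Lambda^{-j}\theta_j(t\Lambda)z_j.$$

This smooth function vanishes near $t=\delta$, because $\Lambda\ge1$. Extend it by zero to $\overline\Omega$. Since $\theta_j^{(i)}(0)$ is $1$ for $i=j$ and $0$ otherwise, we have $\gamma_jEh=z_j$. Hence $D_iEh=d_i$, that is,

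$$B^+Eh=0,\qquad C^+Eh=h,\qquad L^+Eh\in H_0^k(\Omega). \tag{9}$$

The operator $\Lambda^{2q-s-i}\partial_t^i$ takes the $j$th term of $Eh$ to $\Lambda^{2q-s-j}\theta_j^{(i)}(t\Lambda)z_j$. Also,

$$\int_0^\infty|\theta_j^{(i)}(t\lambda)|^2dt=c_{ij}\lambda^{-1}\qquad(\lambda>0).$$

Expanding $z_j$ in eigenfunctions of $\Lambda$ and using (8), we obtain

$$\int_0^\delta\|\Lambda^{2q-s-i}\partial_t^iEh\|_0^2\,dt\lesssim\|h\|^2_{\mathcal H_s'}\qquad(s\in\mathbb R,\ i=0,1,\dots). \tag{10}$$

We shall use this estimate for both signs of $s$.

*Step 2: the order $-k$.* By (a) and (10) with $s=-k$, we have $\|Eh\|_{2q+k}\lesssim\|h\|_{\mathcal H'_{-k}}$. By (9), the map $L^+E$ is therefore bounded from $\mathcal H'_{-k}$ to $H_0^k(\Omega)$. Define $T:H^{-k}(\Omega)\to\mathcal H_{-k}$ as its adjoint:

$$(Tu,h)_\Gamma:=(u,L^+Eh)_\Omega. \tag{11}$$

*Step 3: the order $k$.* Let $u\in C^\infty(\overline\Omega)$. By (2) and (9), formula (11) becomes

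$$(Tu,h)_\Gamma=(Bu,h)_\Gamma+(Lu,Eh)_\Omega.$$

In particular, $Tu=Bu$ when $Lu=0$.

Write $dx=\kappa\,dy\,dt$ in the collar, with $\kappa$ smooth. The Cauchy–Schwarz inequality, (a), and (10) with $s=k$, $i=0$ give

$$|(Lu,Eh)_\Omega|\lesssim\int_0^\delta\|\Lambda^{k-2q}(\kappa Lu)\|_0\,\|\Lambda^{2q-k}Eh\|_0\,dt\lesssim\|u\|_k\|h\|_{\mathcal H_k'}.$$

The trace theorem gives the same bound for $(Bu,h)_\Gamma$. Thus $\|Tu\|_{\mathcal H_k}\lesssim\|u\|_k$ for smooth $u$, and by density for all $u\in H^k(\Omega)$.

*Step 4: identity (7).* Let $u\in K_L^{-k}$ and $v\in V$, and put $v':=v-EC^+v$. By (9), every $D_i$ annihilates $v'$. By (1) and (b), it follows that $v'\in H_0^{2q+k}(\Omega)$.

Choose $v_m\in C_0^\infty(\Omega)$ converging to $v'$ in that space. Then $L^+v_m\to L^+v'$ in $H_0^k(\Omega)$, and $(u,L^+v_m)_\Omega=0$ because $Lu=0$. Hence $(u,L^+v')_\Omega=0$, which by (11) is (7). This proves Lemma 3.

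## 3. Proof of the main result

Choose an integer $k\ge2q$ with $-k\prec\alpha\prec k$. By Lemmas 1–3, the operators

$$T:H^\alpha(\Omega)\to\mathcal H_\alpha,\qquad P:\mathcal H_\alpha\to K_L^\alpha$$

are bounded. We claim that

$$TPg=Qg,\qquad QTu=Tu,\qquad u-PTu\in N\qquad(g\in\mathcal H_\alpha,\ u\in K_L^\alpha). \tag{12}$$

For smooth $g$ we have $TPg=BPg=Qg$, so the first relation follows by continuity. The second is (7) with $v\in N^+$.

For the third, let $w\in C_0^\infty(\Omega)$ be orthogonal to $N$. By Proposition 1, $w=L^+v$ for some $v\in V$. Then (6) and (7) give

$$(u-PTu,w)_\Omega=(Tu-QTu,C^+v)_\Gamma=0.$$

Let $u_1,\dots,u_d$ be a basis of $N$. We have shown that the functional $u-PTu$ on $C_0^\infty(\Omega)$ vanishes on the common kernel of the functionals $(u_i,\cdot)_\Omega$. It is therefore a linear combination of them, and (12) is established.

Given $u\in K_L^\alpha$, choose smooth $g_m\to Tu$ in $\mathcal H_\alpha$. The functions $Pg_m+(u-PTu)$ belong to $K_L^\infty$ and converge to $u$ in $H^\alpha(\Omega)$. So $K_L^\infty$ is dense in $K_L^\alpha$. Since $T=B$ on $K_L^\infty$, the restriction of $T$ to $K_L^\alpha$ is the required extension of $B$.

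This extension vanishes on $N$, and its kernel lies in $N$ by the third relation in (12). By the first two relations its range is $Q\mathcal H_\alpha$. This is the closed subspace (4), whose codimension is $\dim G$. This proves Theorem 1.

## 4. The nonhomogeneous problem

This section is not needed for Theorem 1. It shows that Lemma 1 and Proposition 1 also give the general solvability theorems of [1, Ch. 4].

Let $s\in\mathbb R$ and $\varphi\in\mathcal M$. For $s\ge0$, let $|\cdot|_{s,\varphi}$ be the norm of $H^{s,\varphi}(\Omega)$. For $s<0$, let it be the norm dual to that of $H^{-s,1/\varphi}(\Omega)$ with respect to $(\cdot,\cdot)_\Omega$. The completion of $C^\infty(\overline\Omega)$ in this norm is denoted by $H^{s,\varphi,(0)}$.

Call the orders $1/2,3/2,\dots,2q-1/2$ *exceptional*. For nonexceptional $s$, the Roitberg space $H^{s,\varphi,(2q)}$ is the completion of $C^\infty(\overline\Omega)$ in the norm

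$$\Bigl(|u|_{s,\varphi}^2+\sum_{j=0}^{2q-1}\|\gamma_ju\|^2_{H^{s-j-1/2,\varphi}(\Gamma)}\Bigr)^{1/2}. \tag{13}$$

For exceptional $s$, it is the interpolation space $[H^{s-\varepsilon,\varphi,(2q)},H^{s+\varepsilon,\varphi,(2q)}]_{1/2}$, where $0<\varepsilon<1$.

**Theorem 2** [1, Theorem 4.14]. *For all $s\in\mathbb R$ and $\varphi\in\mathcal M$, the map $u\mapsto(Lu,Bu)$ extends to a bounded Fredholm operator*

$$H^{s,\varphi,(2q)}\to H^{s-2q,\varphi,(0)}\oplus\mathcal H_{\varrho^s\varphi}.$$

*Its kernel is $N$, its range is described by (5), and its index is $\dim N-\dim N^+$.*

**Proof.** *Step 1: the spaces.* Fix an integer $k>|s|+2q+2$ and put $l:=k+2q$. Take a self-adjoint $A\ge1$ in $L_2(\Omega)$ with $\operatorname{Dom}A^l=H^l(\Omega)$ [2, Ch. 1, §2.1].

Lemma 1, applied to the identity map in both directions, gives $H^{\sigma,\varphi}(A)=H^{\sigma,\varphi}(\Omega)$ for $0<\sigma<l$. For $-1/2<\sigma_0<0$, the space $H^{\sigma_0}(\Omega)$ is dual to $H^{-\sigma_0}(\Omega)$ [4, Theorem 4.8.2], so it equals $H^{\sigma_0}(A)$. A second use of Lemma 1 extends the equality to $-1/2<\sigma<l$. By duality, $H^{\sigma,\varphi,(0)}=H^{\sigma,\varphi}(A)$ for all $|\sigma|<l$. Likewise $H^{\sigma,\varphi}(\Gamma)=H^{\sigma,\varphi}(\Lambda)$ for all $\sigma$, by (a).

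In Steps 2 and 3 let $s$ be nonexceptional.

*Step 2: boundedness.* For $|\sigma|<k$ and $\sigma\ne1/2$ we have

$$|\partial_iu|_{\sigma-1,\varphi}\lesssim|u|_{\sigma,\varphi}+\|\gamma_0u\|_{H^{\sigma-1/2,\varphi}(\Gamma)}. \tag{14}$$

If $\sigma>1/2$, this holds without the last term, by Step 1. If $\sigma<1/2$, it follows by duality from

$$(\partial_iu,v)_\Omega=-(u,\partial_iv)_\Omega-(\nu_i\gamma_0u,\gamma_0v)_\Gamma,\qquad v\in H^{1-\sigma,1/\varphi}(\Omega).$$

Here $\partial_iv$ is estimated by the first case, and $\gamma_0v$ by (b) and Lemma 1.

By Lemma 1, smooth multipliers and differential operators on $\Gamma$ act on our spaces with their usual orders. Applying (14) repeatedly, with $\sigma=s,s-1,\dots,s-2q+1$, we bound $|Lu|_{s-2q,\varphi}$ by (13). The bound for $Bu$ follows by expressing $B$ through the $\gamma_j$.

*Step 3: a solution operator.* For smooth $(f,g)$, define $f_0\in N^+$ by

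$$(f_0,v)_\Omega=(f,v)_\Omega+(g,C^+v)_\Gamma\qquad(v\in N^+).$$

The map $(f,g)\mapsto f_0$ is bounded in all the norms considered. Let $u=R(f,g)$ be the solution of $Lu=f-f_0$, $Bu=g$ that is orthogonal to $N$. For $\varphi=1$ and order $k$, Proposition 1 bounds the norm (13) of $u$ by the norm of $(f,g)$.

For order $-k$, take smooth $(w,h)$. Solve the adjoint problem in the same way: $L^+v=w-w_0$, $B^+v=h$, with $w_0\in N$. Then

$$\|v\|_{2q+k}\lesssim\|w\|_k+\sum_j\|h_j\|_{k+\operatorname{ord}C_j+1/2},$$

and (2) gives

$$(u,w)_\Omega+(Cu,h)_\Gamma=(f-f_0,v)_\Omega+(g,C^+v)_\Gamma.$$

Consequently

$$|u|_{-k,1}+\sum_j\|C_ju\|_{-k-\operatorname{ord}C_j-1/2}\lesssim|f|_{-k-2q,1}+\|g\|_{\mathcal H_{-k}}.$$

Since $Bu=g$, formula (1) for the system $\{B_j,C_j\}$ now bounds (13) at order $-k$. Apply Lemma 1 to the maps $(f,g)\mapsto u$ and $(f,g)\mapsto\gamma_ju$. It shows that $R$ is bounded for the given $s$ and $\varphi$.

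*Step 4: conclusion.* For exceptional $s$, both $(L,B)$ and $R$ are bounded by classical interpolation between the orders $s\mp\varepsilon$ [2, Ch. 1, §5]. The data spaces interpolate correctly by Step 1 and the spectral theorem.

Let $P_N$ be the $L_2$-projection onto $N$. On smooth functions,

$$R(L,B)u=u-P_Nu,\qquad (L,B)R(f,g)=(f-f_0,g),$$

and $(Lu,Bu)$ satisfies (5). These facts extend by continuity. Hence the kernel is $N$, and the range is the kernel of the surjection $(f,g)\mapsto f_0$ onto $N^+$. This proves Theorem 2.

For $s>2q-1/2$ we have $H^{s,\varphi,(2q)}=H^{s,\varphi}(\Omega)$ by (b) and Lemma 1, and $H^{s-2q,\varphi,(0)}=H^{s-2q,\varphi}(\Omega)$ by Step 1. So Theorem 2 contains [1, Theorem 4.1].

## 5. Notes and comments

**To Section 1.** For the refined scale, Theorem 1 is due to Mikhailets and Murach [5], [1, §3.3]. The class RO is treated by Anop, Denk and Murach [6, §7]. For Sobolev spaces whose order is not a negative half-integer, the theorem is contained in the work of Lions and Magenes [2, Ch. 2, §§6–7]. Seeley [7] studied the Cauchy data of solutions in the two-sided Sobolev scale by pseudodifferential methods.

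The later papers [8, 9] obtain more general results by interpolating graph spaces, and [9] again uses the auxiliary problem for $L^rL^{r+}+1$. We claim no new statement here, only a shorter proof.

**To Sections 2 and 3.** The conclusion of Lemma 1 is known from interpolation with a function parameter [1, Chs. 1–3]. Its proof above combines the standard dyadic almost-diagonal estimate with the standard retraction argument; the latter is also used in [1]. Lemma 2 is the usual transposition argument.

The closest antecedent of Lemma 3 is the trace theorem of Lions and Magenes [2, Ch. 2, §6]. The idea of lifting boundary data to a function $v$ with $L^+v\in H_0^k(\Omega)$ and then transposing is theirs. Bell [10] used a related device for harmonic functions. The functions $\Lambda^{-j}\theta_j(t\Lambda)z_j$ give the classical right inverse of the trace map [2, Ch. 1, §3]. Boundary operators acting on whole spaces of negative order occur in the Boutet de Monvel calculus, as the trace operators of negative class of Franke and Grubb; see [11].

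What we add is the use of the single operator (11) at both orders $\pm k$, on the whole spaces. This removes the need to interpolate any space that depends on $L$. Together with (7), it also makes the density of smooth solutions a consequence, whereas in [2] a density theorem has to be proved before the trace theorem.

**To Section 4.** For $\varphi=1$, Theorem 2 is due to Roitberg [12]. The scheme of transposition followed by interpolation is the classical one for such theorems.

## References

1. V. A. Mikhailets, A. A. Murach, *Hörmander Spaces, Interpolation, and Elliptic Problems*, Kiev, 2010 (in Russian); arXiv:1106.3214. Theorem numbers refer to this edition.
2. J.-L. Lions, E. Magenes, *Non-Homogeneous Boundary Value Problems and Applications*, Vol. I, Springer, 1972.
3. N. H. Bingham, C. M. Goldie, J. L. Teugels, *Regular Variation*, Cambridge Univ. Press, 1989.
4. H. Triebel, *Interpolation Theory, Function Spaces, Differential Operators*, North-Holland, 1978.
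5. V. A. Mikhailets, A. A. Murach, Regular elliptic boundary-value problem for a homogeneous equation in a two-sided refined scale of spaces, *Ukr. Mat. Zh.* **58** (2006), no. 11, 1536–1555.
6. A. Anop, R. Denk, A. Murach, Elliptic problems with rough boundary data in generalized Sobolev spaces, arXiv:2003.05360.
7. R. T. Seeley, Singular integrals and boundary value problems, *Amer. J. Math.* **88** (1966), 781–809.
8. T. Kasirenko, V. Mikhailets, A. Murach, Sobolev-like Hilbert spaces induced by elliptic operators, arXiv:1805.08528.
9. I. Chepurukhina, A. Murach, Distribution spaces associated with elliptic operators, arXiv:2406.08150.
10. S. R. Bell, A duality theorem for harmonic functions, *Michigan Math. J.* **29** (1982), 123–128.
11. J. Johnsen, Elliptic boundary problems and the Boutet de Monvel calculus in Besov and Triebel–Lizorkin spaces, *Math. Scand.* **79** (1996), 25–85; arXiv:1704.08555.
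12. Ya. A. Roitberg, *Elliptic Boundary Value Problems in the Spaces of Distributions*, Kluwer, 1996.
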